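\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\DD}{\overline{\mathbb D}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Spectra of weighted composition operators]{Spectra, essential spectra and indices of weighted composition operators on Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

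\subjclass[2020]{47B33, 47A10, 47A53, 32A15}
\keywords{Fock space, weighted composition operator, spectrum, essential spectrum, Fredholm index}

\begin{abstract}
We determine the spectrum, the essential spectrum and the Fredholm index function of every bounded weighted composition operator on the Fock space $\calF^p(\CC^n)$, $1\le p<\infty$. When the symbol has an attracting fixed point, the spectrum is a closed disc together with a sequence of eigenvalues. The essential spectrum is then a possibly smaller disc together with concentric annuli attached to the backward orbits of the symbol, and the index counts these annuli.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge1$ and $1\le p<\infty$, and let $\nu$ be Lebesgue measure on $\CC^n$ multiplied by $(p/2\pi)^n$. For an entire function $f$ on $\CC^n$ put
$$
f^\sharp(z)=|f(z)|e^{-|z|^2/2},\qquad \|f\|=\Big(\int_{\CC^n}(f^\sharp)^p\,d\nu\Big)^{1/p}.
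$$
The entire functions with $\|f\|<\infty$ form the Fock space $\calF^p=\calF^p(\CC^n)$, which is a Banach space. The normalized kernels and the Weyl operators are
$$
e_w(z)=e^{\langle z,w\rangle-|w|^2/2},\qquad T_wf(z)=e_w(z)f(z-w),\qquad w\in\CC^n.
$$
Since $(T_wf)^\sharp(z)=f^\sharp(z-w)$, each $T_w$ is an isometry with inverse $T_{-w}$, and $\|e_w\|=1$.

An entire function $\psi\not\equiv0$ and a holomorphic map $\varphi:\CC^n\to\CC^n$ define the weighted composition operator $Wf=W_{\psi,\varphi}f=\psi\cdot(f\circ\varphi)$. Boundedness and compactness of these operators are well understood, through the work of Carswell, MacCluer and Schuster \cite{CMS}, Ueki \cite{U}, Le \cite{Le}, and Tien and Khoi \cite{TK}. By \cite[Proposition 3.1]{TK}, if $W$ is bounded on $\calF^p$, then $\varphi(z)=Az+b$ with $\|A\|\le1$, and the function
$$
m(z)=|\psi(z)|e^{(|\varphi(z)|^2-|z|^2)/2}
$$
is bounded. For invertible $A$ the converse holds \cite[Corollary 3.10]{TK}.

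This paper answers the next basic question, which is how to read the spectrum of $W$ from $\psi$ and $\varphi$. The answer was known for special classes. Jiang, Prajitura and Zhao \cite{JPZ} treated unweighted operators on $\calF^2(\CC^n)$. For $n=1$, Seyoum and Mengestie \cite{SM} treated compact operators and the case $|A|=1$, and Sang and Zhao \cite{SZ} treated a class of complex symmetric operators with compact square. As far as we know, the general case was open even for $n=1$ and $p=2$. One obstacle is that the upper and lower bounds for the essential norm in \cite[Corollary 4.2]{TK} differ by a factor $2|\det A|^{-2/p}$. This gap grows exponentially under iteration, so these bounds do not determine the essential spectral radius.

We find the spectrum $\sigma(W)$, the essential spectrum $\sigma_e(W)$ and the index of $\lambda-W$, assuming only that $W$ is bounded. The main case is that in which all eigenvalues $a_1,\dots,a_n$ of $A$ have modulus less than $1$, so that $\varphi$ has an attracting fixed point $z_0$. Write $\DD_r=\{\lambda\in\CC:|\lambda|\le r\}$. We prove that
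\begin{align*}
\sigma(W)&=\DD_r\cup\{\psi(z_0)a^\alpha:\alpha\in\NN_0^n\},\\
\sigma_e(W)&=\DD_{r_*}\cup\bigcup_{o,\alpha}\big\{\lambda:|a^\alpha|\rho_-(o)\le|\lambda|\le|a^\alpha|\rho_+(o)\big\},\\
\ind(\lambda-W)&=-\#\big\{(o,\alpha):|a^\alpha|\rho_-(o)>|\lambda|\big\}\qquad(\lambda\notin\sigma_e(W)).
\end{align*}
Here $o$ runs over the nonconstant two-sided orbits of $\varphi$, and $\rho_\pm(o)$ are the upper and lower geometric means of $m$ along $o$ near infinity. The radius $r$ is the growth rate of local $L^p$ norms of the products $\prod_{j<k}m\circ\varphi_j$ near infinity, where $\varphi_j$ is the $j$-th iterate. The radius $r_*$ is the part of this growth that cannot be removed by discarding finitely many orbits. If $A$ has unimodular eigenvalues, then $\sigma(W)=\sigma_e(W)$, and this set is obtained from the main case in a lower dimension by a group of rotations.

In general $r$ and $r_*$ are given by limits, but we compute them in closed form for all zero-free weights. We also show that the spectrum can depend on $p$, and that the essential spectrum can consist of the origin and infinitely many circles.

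Several ideas come from elsewhere. Spectra consisting of a disc and a sequence were found for certain composition operators on Hardy spaces by Kamowitz \cite{K} and by Cowen and MacCluer \cite{CM}. From them we take the use of backward orbits and of functions vanishing to high order at the fixed point. Lemma \ref{lem-key} uses the fact that different affine symbols do not interact at infinity; compare the results on finite sums in \cite{CCKT,LLYZ}. The hardest step is to produce finitely many orbits from the sole assumption that $\lambda-W$ is Fredholm. There we combine a dimension count with the standard shadowing argument of hyperbolic dynamics and a local form of Hedlund's link between expansivity and the approximate point spectrum \cite{H}.

Section 2 collects estimates for the powers $W^k$, a lemma on weighted shifts and a normal form for $W$. The spectrum is found in Section 3, and the essential spectrum and the index in Section 4. Section 5 treats particular weights.

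\section{Preliminaries}

Let $B(z,R)$ be the open Euclidean ball, and write $\|f\|_G=\|f^\sharp\|_{L^p(G,\nu)}$ for a Borel set $G$. Polynomials are dense in $\calF^p$, and there is $C_0=C_0(n,p)$ such that
\begin{equation}\label{eq-mean}
f^\sharp(z)\le\|f\|,\qquad f^\sharp(z)\le C_0\|f\|_{B(z,1)}.
\end{equation}
Both inequalities follow from the sub-mean value property of $|T_{-z}f|^p$; see \cite{Z} and \cite[Section 2]{TK}. The letters $c,C$ denote positive constants that may change from line to line.

A function \emph{vanishes to order $N$} at a point if all its derivatives of order less than $N$ vanish there. Let $P_N$ be the Taylor projection at $0$ of $\calF^p$ onto the space $\calP_N$ of polynomials of degree less than $N$, and let $X_N=\ker P_N$.

For an operator $T$, the set $\sigma_e(T)$ consists of those $\lambda$ for which $\lambda-T$ is not Fredholm. The index is the dimension of the kernel minus the codimension of the range. We use standard Fredholm theory \cite{Mu}, including the continuity of the semi-Fredholm index and the following \emph{three-space property}. Let $Y$ be a closed invariant subspace of $T$. If two of the operators $T$, $T|_Y$ and the operator induced on the quotient by $Y$ are Fredholm, then so is the third, and $\ind T$ is the sum of the other two indices. The same holds with ``invertible'' in place of ``Fredholm''.

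From now on $W=W_{\psi,\varphi}$ is bounded on $\calF^p$. For $k\ge0$ put
$$
m_k=\prod_{j=0}^{k-1}m\circ\varphi_j,\qquad
\mu_k(w)=\Big(\int_{\varphi_k^{-1}(B(w,1))}m_k^p\,d\nu\Big)^{1/p}.
$$
Then
\begin{equation}\label{eq-iter}
(W^kf)^\sharp=m_k\cdot(f^\sharp\circ\varphi_k).
\end{equation}
The first lemma is the usual Carleson measure estimate. What matters is that its constants do not depend on $k$.

\begin{lem}\label{lem-car}
Let $k,l\ge0$, $w\in\CC^n$ and $R>0$.
\begin{itemize}
\item[(i)] $\mu_k(w)\le2\|W^ke_w\|$. In particular, $\mu_k$ is bounded.
\item[(ii)] $\|W^kf\|\le C_0\|\mu_kf^\sharp\|_{L^p(\nu)}$ for $f\in\calF^p$.
\item[(iii)] The quantity $\eps_k(R)=\sup_w\|W^ke_w\|_{\{z:|\varphi_k(z)-w|\ge R\}}$ tends to $0$ as $R\to\infty$.
\item[(iv)] With the convention $\sup\emptyset=0$,
$$
\|W^{k+l}e_w\|\le C_0\|W^ke_w\|\sup_{|\varphi_k(v)-w|<R}\mu_l(v)+C_0\|\mu_l\|_\infty\,\eps_k(R).
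$$
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{eq-iter}, because $e_w^\sharp\ge1/2$ on $B(w,1)$. For a Borel set $G$, formulas \eqref{eq-mean}, \eqref{eq-iter} and Fubini's theorem give
$$
\|W^kf\|_{\varphi_k^{-1}(G)}^p\le C_0^p\int_{G+B(0,1)}\mu_k^p\,(f^\sharp)^p\,d\nu.
$$
Taking $G=\CC^n$ gives (ii). Taking $f=e_w$ and $G=\CC^n\setminus B(w,R)$ gives (iii). For (iv), apply (ii) to $W^l$ and $f=W^ke_w$, and split the integral according to whether $|\varphi_k(v)-w|<R$.
\end{proof}

\begin{lem}\label{lem-van}
For every $R\ge1$ there is $C_R$ such that
$$
\|f\|_{B(z,R)}\le C_R2^{-N}\|f\|_{B(z,3R)}
$$
whenever $f$ vanishes to order $N$ at $z$.
\end{lem}

\begin{proof}
After applying $T_{-z}$ we may assume that $z=0$. By the Schwarz lemma, $\sup_{B(0,R)}|f|\le2^{-N}\sup_{B(0,2R)}|f|$. Now use \eqref{eq-mean}.
\end{proof}

The next lemma is classical; see Ridge \cite{R} and Shields \cite{Sh}. We include a proof because we need all $p$ and must allow zero weights.

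\begin{lem}\label{lem-shift}
Let $(\tau_j)_{j\ge1}$ be a bounded sequence, and define $D$ on $\ell^p(\NN_0)$ by $(Dx)_0=0$ and $(Dx)_j=\tau_jx_{j-1}$. Put
$$
\rho_-=\lim_{k\to\infty}\liminf_{j\to\infty}|\tau_{j+1}\cdots\tau_{j+k}|^{1/k},\qquad
\rho_+=\lim_{k\to\infty}\limsup_{j\to\infty}|\tau_{j+1}\cdots\tau_{j+k}|^{1/k}.
$$
For $\lambda\ne0$ the operator $\lambda-D$ is injective, and it is Fredholm if and only if $|\lambda|\notin[\rho_-,\rho_+]$. Its index is $0$ for $|\lambda|>\rho_+$ and $-1$ for $|\lambda|<\rho_-$.
\end{lem}

\begin{proof}
The limits exist by Fekete's lemma, and injectivity is clear. The essential norm of $D^k$ is at most $\limsup_j|\tau_{j+1}\cdots\tau_{j+k}|$, which settles the case $|\lambda|>\rho_+$.

If $|\lambda|<\rho_-$, we may change finitely many weights and assume that $\inf|\tau_j|>0$. The operator $(D'x)_j=x_{j+1}/\tau_{j+1}$ has index $1$ and essential spectral radius at most $1/\rho_-$. So $D'(\lambda-D)=\lambda D'-I$ is Fredholm of index $0$, and $\lambda-D$ is Fredholm of index $-1$.

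Conversely, let $\lambda-D$ be Fredholm, and hence bounded below. If it is onto, the matrix entries $\lambda^{-k-1}\tau_{j+1}\cdots\tau_{j+k}$ of its inverse are bounded, so $\rho_+\le|\lambda|$.

If it is not onto, there is a bounded sequence $y$ with $\tau_{j+1}y_{j+1}=\lambda y_j$ for all $j$, and with $y_i\ne0$ for some $i$. For $j\ge i$ we have $y_j\ne0$, and $x_j=1/y_j$ satisfies $\lambda x_{j+1}=\tau_{j+1}x_j$ and $\inf|x_j|>0$. The operator $\lambda-D$ maps the truncation of $x$ to $[i,l)$ to a sequence whose only nonzero entries are $\lambda x_i$ and $-\lambda x_l$. Hence $|x_j|\le C(|x_i|+|x_l|)\le C|x_l|$ for $i\le j<l$. This gives $\rho_-\ge|\lambda|$.

Each of these two alternatives persists under small changes of $\lambda$, so the corresponding inequality is strict.
\end{proof}

We now split off the isometric part of $W$. Let $s$ be the number of unimodular eigenvalues of $A$, counted with multiplicity.

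\begin{prop}\label{prop-normal}
After conjugation by a Weyl operator and a unitary change of variables, $W$ takes the form
\begin{equation}\label{eq-normal}
Wf(x,y)=e_{-b}(x)\,\psi_0(y)\,f(Ux+b,A_0y),\qquad(x,y)\in\CC^s\times\CC^{n-s}.
\end{equation}
Here $U$ is diagonal and unitary, $Ub=b$, $\|A_0\|\le1$, and all eigenvalues of $A_0$ have modulus less than $1$. The operator $W_0h=\psi_0\cdot(h\circ A_0)$ is bounded on $\calF^p(\CC^{n-s})$. Moreover, $b=0$ if and only if the original symbol has a fixed point $z_0$, and then we can take $\psi_0(0)=\psi(z_0)$.
\end{prop}

\begin{proof}
Since $\|A\|\le1$, the relations $Ax=\omega x$ and $|\omega|=1$ imply $A^*x=\bar\omega x$. So $A$ is an orthogonal sum $U\oplus A_0$ as stated, and $\CC^n=\ker(I-A)\oplus(I-A)\CC^n$.

The operator $T_{-w}WT_w$ is a weighted composition operator with symbol $\varphi(z+w)-w$, and its function $m$ is $m(\cdot+w)$. If $\varphi(w)=w$, its weight takes the value $\psi(w)$ at $0$. This conjugation replaces $b$ by $b-(I-A)w$, so we can arrange that $Ab=b$. Then $b=0$ exactly when there is a fixed point.

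Now $|Ux+b|^2-|x|^2=2\operatorname{Re}\langle x,b\rangle+|b|^2$. As $m$ is bounded, $\psi(x,y)/e_{-b}(x)$ is bounded in $x$ for each $y$. By Liouville's theorem it depends on $y$ alone. This is \eqref{eq-normal}. Applying $W$ to functions of $y$ shows that $W_0$ is bounded.
\end{proof}

When $s=n$, we regard $W_0$ as the nonzero scalar $\psi_0$ acting on $\CC$.

\section{Spectrum}

We assume that $W$ has the form \eqref{eq-normal}. The cases $s=0$ and $s>0$ are treated in turn.

\subsection{The case $s=0$}

Here $\varphi(z)=Az$, and $\|A^k\|\le C\kappa^k$ for some $\kappa\in(0,1)$. The matrices $I-A^j$, $j\ge1$, are invertible and tend to $I$, so
\begin{equation}\label{eq-move}
|A^jw-w|\ge c|w|,\qquad j\ge1,\ w\in\CC^n.
\end{equation}

Let $a_1,\dots,a_n$ be the eigenvalues of $A$, repeated according to multiplicity, and let $a^\alpha=a_1^{\alpha_1}\cdots a_n^{\alpha_n}$, with $0^0=1$. Choose a basis of $\calP_N$ that consists of homogeneous polynomials, listed by increasing degree, and in which $g\mapsto g\circ A$ is lower triangular. In this basis, for every entire function $\chi$, the map
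\begin{equation}\label{eq-tri}
\calP_N\ni g\longmapsto P_N\big(\chi\cdot(g\circ A)\big)
\end{equation}
is lower triangular with diagonal entries $\chi(0)a^\alpha$, $|\alpha|<N$.

The matrix $A$ maps $E=A^n\CC^n$ bijectively onto itself. Negative powers of $A$ will be applied only to vectors in $E$. An \emph{orbit} is a set $o=\{A^{-j}u:j\in\ZZ\}$ with $u\in E\setminus\{0\}$. Let $\calS$ be the family of all sets
$$
S=\{0\}\cup o_1\cup\dots\cup o_q,\qquad q\ge0,
$$
where $o_1,\dots,o_q$ are distinct orbits. Every $u\in S\setminus\{0\}$ is isolated in $S$, and $AS=S$. Hence there is $c=c(S,u)>0$ with
\begin{equation}\label{eq-sep}
|A^{-j}u-z|\ge c\kappa^{-j}\qquad\text{for }j\ge0,\ z\in S\setminus\{A^{-j}u\}.
\end{equation}
In particular, $S$ has only $O(\log R)$ points with $1\le|z|\le R$. By a \emph{tail} of $S$ we mean a set
$$
Z=\{A^{-j}u_i:j\ge0,\ 1\le i\le q\},\qquad u_i\in o_i.
$$
The set $S\setminus Z$ is bounded.

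For $S\in\calS$ define
$$
\beta_k(S)=\limsup_{\dist(w,S)\to\infty}\mu_k(w),\qquad r(S)=\lim_{k\to\infty}\beta_k(S)^{1/k}.
$$
Enlarging $S$ does not increase $r(S)$. The two radii in our results are
\begin{equation}\label{eq-radii}
r=r(\{0\})=\lim_{k\to\infty}\,\limsup_{w\to\infty}\mu_k(w)^{1/k},\qquad r_*=\inf_{S\in\calS}r(S).
\end{equation}

\begin{lem}\label{lem-rad}
Let $S\in\calS$ and $k\ge1$.
\begin{itemize}
\item[(i)] $\limsup\|W^ke_w\|\le C_0\beta_k(S)$ as $\dist(w,S)\to\infty$.
\item[(ii)] The limit $r(S)$ exists, and $r(S)^k\le2C_0^2\beta_k(S)$.
\item[(iii)] Let $Z$ be a tail of $S$, and let $\gamma>C_0\beta_k(S)$. If $N$ is large enough, then $\|W^kf\|\le\gamma\|f\|$ for all $f\in\calF^p$ that vanish to order $N$ on $Z\cup\{0\}$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from Lemma \ref{lem-car}(ii), because $\mu_k$ is bounded and $e_w^\sharp(z)=e^{-|z-w|^2/2}$.

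Next, $\dist(v,S)\ge\dist(A^kv,S)$, since $\|A\|\le1$ and $AS=S$. In Lemma \ref{lem-car}(iv) let $\dist(w,S)\to\infty$, and then let $R\to\infty$. Using part (i) and Lemma \ref{lem-car}(i), we get
$$
\beta_{k+l}(S)\le2C_0^2\beta_k(S)\beta_l(S).
$$
Fekete's lemma now gives (ii).

For (iii), fix $\eps>0$. Choose $R\ge1$ so that $\mu_k\le\beta_k(S)+\eps$ outside the union $G$ of the balls $B(z,R)$, $z\in Z\cup\{0\}$. By \eqref{eq-sep} the balls $B(z,3R)$ have bounded overlap. Lemma \ref{lem-van} therefore gives $\|f\|_G\le C2^{-N}\|f\|$, with $C$ independent of $N$. By Lemma \ref{lem-car}(ii),
$$
\|W^kf\|\le C_0\big(\beta_k(S)+\eps+C2^{-N}\|\mu_k\|_\infty\big)\|f\|.
$$
Choose $\eps$ small, and then $N$ large.
\end{proof}

The lower bounds in this section and the next both rest on a dimension count. Given sequences $(w_{i,t})_{t\ge1}$ in $\CC^n$, $0\le i\le d$, put $L_t=\max_i|w_{i,t}|$ and
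$$
\Delta_t=\inf\big\{|A^jw_{i,t}-w_{i',t}|:\ j\ge0,\ 0\le i,i'\le d,\ (j,i)\ne(0,i')\big\}.
$$
We call these sequences \emph{independent} if $\Delta_t/\log(2+L_t)\to\infty$. Letting $j\to\infty$ shows that $|w_{i,t}|\ge\Delta_t$ for every $i$.

\begin{lem}\label{lem-key}
Let $\lambda\ne0$, and suppose that $\lambda-W$ is Fredholm. Fix $N$ with $\|m\|_\infty\kappa^N<|\lambda|$, and let $d$ be the codimension of $(\lambda-W)X_N$ in $X_N$. Then $\lambda-W$ is bounded below on $X_N$. Moreover, there is a constant $K$ such that
$$
\limsup_{t\to\infty}\min_{0\le i\le d}\mu_k(w_{i,t})\le K|\lambda|^k
$$
for every $k\ge1$ and any $d+1$ independent sequences.
\end{lem}

\begin{proof}
Dividing $\psi$ by $\lambda$, we may assume that $\lambda=1$. Put $M=\|m\|_\infty$. The subspace $X_N$ is invariant and has finite codimension, so $I-W$ is Fredholm on it.

If $g\in X_N$, then $(W^jg)^\sharp(z)=O((M\kappa^N)^j)$ for each $z$, by \eqref{eq-iter}. Hence
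\begin{equation}\label{eq-neu}
g(z)=\sum_{j=0}^\infty W^jf(z),\qquad\text{where }f=(I-W)g.
\end{equation}
So $I-W$ is injective on $X_N$, and there is $C_1$ such that
\begin{equation}\label{eq-below}
\|g\|\le C_1\|(I-W)g\|,\qquad g\in X_N.
\end{equation}

\textbf{Step 1. Test functions.} Put $\hat e_w=e_w-P_Ne_w\in X_N$. We have $\|P_Ne_w\|\le Ce^{-|w|^2/4}$. For $\Delta\ge2$,
\begin{equation}\label{eq-test}
\hat e_w^\sharp(z)\le Ce^{-\Delta^2/8}|z|^N\qquad\text{if }|w|\ge\Delta\text{ and }|z-w|\ge\Delta-1.
\end{equation}
Indeed, for $|z|\ge1$ this follows from $\hat e_w^\sharp\le e_w^\sharp+\|P_Ne_w\|$. On the unit ball $|\hat e_w|\le Ce^{-|w|^2/4}$, and the Schwarz lemma applies.

Take $t$ large and drop it from the notation. All error terms below refer to $t\to\infty$. There are $d+1$ points $w_i$, so we can choose scalars $c_i$ with $\max|c_i|=1$ such that
$$
f=\sum_{i=0}^dc_i\hat e_{w_i}=(I-W)g\quad\text{for some }g\in X_N.
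$$
By \eqref{eq-below}, $\|g\|\le2(d+1)C_1$. Let $w$ be one of the points $w_i$ for which $|c_i|=1$.

\textbf{Step 2. The function $g$ is large near $w$.} Let $z\in B(w,1)$. For $j\ge1$ and all $i$ we have $|A^jz-w_i|\ge\Delta-1$. By \eqref{eq-iter} and \eqref{eq-test},
$$
\sum_{j\ge1}(W^jf)^\sharp(z)\le Ce^{-\Delta^2/8}(1+L)^N\sum_{j\ge1}(M\kappa^N)^j=o(1).
$$
In the same way $\hat e_{w_i}^\sharp(z)=o(1)$ when $w_i\ne w$. Thus $f^\sharp(z)\ge e^{-1/2}-o(1)$. By \eqref{eq-neu}, $g^\sharp\ge1/2$ on $B(w,1)$ for large $t$.

\textbf{Step 3. Conclusion.} Let $G=\varphi_k^{-1}(B(w,1))$. By Step 2 and \eqref{eq-iter}, $\mu_k(w)\le2\|W^kg\|_G$. For $z\in G$, $j<k$ and every $i$,
$$
|A^jz-w_i|\ge|A^kz-A^{k-j}w_i|\ge\Delta-1.
$$
Hence $\|W^jf\|_G=o(1)$ for $j<k$, by Lemma \ref{lem-car}(iii). Since $W^kg=g-\sum_{j<k}W^jf$, we obtain $\mu_k(w)\le2\|g\|+o(1)$. So $K=4(d+1)C_1$ works.
\end{proof}

\begin{thm}\label{thm-spec}
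If $s=0$, then
$$
\sigma(W)=\DD_r\cup\{\psi(0)a^\alpha:\alpha\in\NN_0^n\},
$$
and $r$ is the essential spectral radius of $W$. Every $\lambda\in\sigma(W)$ with $|\lambda|>r$ is an eigenvalue, of algebraic multiplicity $\#\{\alpha:\psi(0)a^\alpha=\lambda\}$.
\end{thm}

\begin{proof}
\textbf{Outside the disc.} Let $|\lambda|>r$, and choose $k$ with $C_0\beta_k(\{0\})<|\lambda|^k$. Lemma \ref{lem-rad}(iii) with $Z=\emptyset$ gives
\begin{equation}\label{eq-XN}
\|W^k|_{X_N}\|<|\lambda|^k\qquad\text{for all large }N.
\end{equation}
So $\lambda-W$ is invertible on $X_N$, and hence Fredholm on $\calF^p$. Furthermore, the generalized eigenspace of $W$ at $\lambda$ is isomorphic to that of the operator induced on $\calF^p/X_N\cong\calP_N$. This operator is \eqref{eq-tri} with $\chi=\psi$. As $N$ is arbitrarily large, all assertions about $|\lambda|>r$ follow.

\textbf{Inside the disc.} Let $\lambda\notin\sigma(W)$, $\lambda\ne0$. The operator induced by $\lambda-W$ on the finite-dimensional space $\calF^p/X_N$ is onto, and hence invertible. So $d=0$ in Lemma \ref{lem-key}. By \eqref{eq-move}, any single sequence tending to infinity is independent. Therefore $\beta_k(\{0\})\le K|\lambda|^k$ for all $k$, and $r\le|\lambda|$.

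As $\sigma(W)$ is closed, it contains $\DD_r$ if $r>0$. If $r=0$, the first part of the proof shows that the nonempty set $\sigma_e(W)$ equals $\{0\}$.

Finally, we have seen that the essential spectral radius is at most $r$. It cannot be smaller, since the part of the spectrum beyond it is countable.
\end{proof}

\subsection{The case $s>0$}

If $b=0$ in \eqref{eq-normal}, let $\Gamma$ be the closed subgroup of the unit circle $\TT$ generated by the eigenvalues of $U$. If $b\ne0$, let $\Gamma=\TT$. The spectrum of $W_0$ is given by Theorem \ref{thm-spec} when $s<n$, and it is $\{\psi_0\}$ when $s=n$.

\begin{thm}\label{thm-per}
If $s>0$, then
$$
\sigma(W)=\sigma_e(W)=\{\omega\lambda:\omega\in\Gamma,\ \lambda\in\sigma(W_0)\}.
$$
\end{thm}

\begin{proof}
Define $V$ on $\calF^p(\CC^s)$ by $Vg=T_{-b}(g\circ U)$. Then $W(g\otimes h)=Vg\otimes W_0h$. The operator $V$ is an invertible isometry, and $V^q=I$ if $\Gamma$ has finite order $q$. In every case $\sigma(V)\subset\Gamma$.

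\textbf{Step 1.} Let $\lambda\notin\Gamma\sigma(W_0)$. We show that $\lambda-W$ is invertible. This is clear if $s=n$. Otherwise choose $k$ and $N$ so that \eqref{eq-XN} holds for $W_0$.

By Fubini's theorem, applying $P_N$ in the variable $y$ defines a bounded projection on $\calF^p(\CC^n)$. Its kernel $Y$ is invariant under $W$, and Fubini's theorem also gives $\|W^k|_Y\|<|\lambda|^k$. The quotient by $Y$ is a finite direct sum of copies of $\calF^p(\CC^s)$. By \eqref{eq-tri}, $W$ acts on it as a triangular matrix whose diagonal entries have the form $\xi V$ with $\xi\in\sigma(W_0)$. Thus $\lambda-W$ is invertible both on $Y$ and on the quotient.

\textbf{Step 2.} Fix $\omega\in\Gamma$. We construct bounded sequences $g_t\in\calF^p(\CC^s)$ and $\ell_t\in\calF^p(\CC^s)^*$ such that $\ell_t\to0$ on every polynomial and
$$
\ell_t(g_t)=1,\qquad\|Vg_t-\omega g_t\|\to0,\qquad\|\ell_tV-\omega\ell_t\|\to0.
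$$

If $b=0$, then $Vx^\gamma=u^\gamma x^\gamma$, where $u$ is the diagonal of $U$. There are multi-indices $\gamma_t$ with $|\gamma_t|\to\infty$ and $u^{\gamma_t}\to\omega$. Let $g_t=x^{\gamma_t}/\|x^{\gamma_t}\|$, and let $\ell_t(g)$ be the coefficient of $g_t$ in the Taylor series of $g$. Averaging over the torus shows that $\|\ell_t\|=1$.

If $b\ne0$, then $V^j1=e_{-jb}$ and $|(V^{-j}g)(0)|=g^\sharp(-jb)$. Take a nonzero Lipschitz function $\chi\ge0$ supported in $[1,2]$, and put
$$
g_t=t^{-1/p}\sum_j\chi(j/t)\omega^{-j}V^j1,\qquad
\ell_t(g)=t^{1/p-1}\sum_j\chi(j/t)\omega^j(V^{-j}g)(0).
$$
The points $-jb$ are separated. So $(c_j)\mapsto\sum c_je_{-jb}$ is bounded from $\ell^p$ to $\calF^p$, and $\sum_j g^\sharp(-jb)^p\le C\|g\|^p$ by \eqref{eq-mean}. It follows that $g_t$ and $\ell_t$ are bounded, and that both errors are $O(1/t)$. Also
$$
\ell_t(g_t)\longrightarrow\int\chi^2\cdot\sum_{j\in\ZZ}\omega^je^{-j^2|b|^2/2},
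$$
which is positive by Poisson summation. It remains to rescale $\ell_t$.

\textbf{Step 3.} Put $I_th=g_t\otimes h$ and $(\Lambda_tf)(y)=\ell_t(f(\cdot,y))$. By Fubini's theorem these operators are uniformly bounded, and
$$
\Lambda_tI_t=I,\qquad\|WI_t-\omega I_tW_0\|\to0,\qquad\|\Lambda_tW-\omega W_0\Lambda_t\|\to0.
$$
Since polynomials are dense, $\Lambda_t\to0$ strongly. Hence $\|\Lambda_tF\|\to0$ for every compact operator $F$.

Suppose that $\lambda-W$ has an inverse $\Pi$ modulo compact operators. Then both products of $\Lambda_t\Pi I_t$ with $\lambda-\omega W_0$ tend to $I$ in norm. So $\lambda-\omega W_0$ is invertible. This proves that $\Gamma\sigma(W_0)\subset\sigma_e(W)$.
\end{proof}

\section{Essential spectrum and index}

By Theorem \ref{thm-per} only the case $s=0$ remains, and we keep the notation of Subsection 3.1. For an orbit $o=\{A^{-j}u:j\in\ZZ\}$ put
$$
\rho_-(o)=\lim_{k\to\infty}\liminf_{j\to\infty}m_k(A^{-j}u)^{1/k},\qquad
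\rho_+(o)=\lim_{k\to\infty}\limsup_{j\to\infty}m_k(A^{-j}u)^{1/k}.
$$
These are the numbers in Lemma \ref{lem-shift} for $\tau_j=m(A^{-j}u)$. They depend neither on the choice of $u\in o$ nor on $p$.

\begin{thm}\label{thm-ess}
If $s=0$, then
\begin{equation}\label{eq-ess}
\sigma_e(W)=\DD_{r_*}\cup\bigcup_{o,\alpha}\big\{\lambda:|a^\alpha|\rho_-(o)\le|\lambda|\le|a^\alpha|\rho_+(o)\big\},
\end{equation}
where $o$ runs over all orbits and $\alpha$ over $\NN_0^n$. For $\lambda\notin\sigma_e(W)$,
\begin{equation}\label{eq-ind}
\ind(\lambda-W)=-\#\big\{(o,\alpha):|a^\alpha|\rho_-(o)>|\lambda|\big\}.
\end{equation}
\end{thm}

The central step is the following proposition. It says that at a Fredholm point $\lambda$, growth at any rate larger than $|\lambda|$ is confined to a neighbourhood of finitely many orbits.

\begin{prop}\label{prop-core}
If $\lambda\ne0$ and $\lambda-W$ is Fredholm, then $r_*\le|\lambda|$.
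\end{prop}

\begin{proof}
We may assume that $\lambda=1$. Take $N$, $d$, $K$ from Lemma \ref{lem-key} and $C_1$ from \eqref{eq-below}. Define $K'$, $\delta$ and $\theta\in(0,1)$ by
$$
K'=K+2,\qquad\delta^{-1}=C_0K'+3,\qquad C_1(\theta^{-1}-1)=\tfrac12.
$$
Fix any $k$ so large that $3C_1\theta^{k-1}\le\delta$ and $\|A^k\|\le1/4$. Then choose $R$ with $C_0\|\mu_k\|_\infty\eps_k(R)\le1$. Call a point $w$ \emph{heavy} if $\mu_k(w)\ge K'$. We show that the heavy points stay within a bounded distance of some $S\in\calS$.

\textbf{Step 1. Expansivity.} Write $x_j=\|W^je_w\|$. We claim that there is $R_1>2R$ such that
\begin{equation}\label{eq-exp}
x_k\le\delta(1+x_{2k})\qquad\text{for }|w|\ge R_1.
\end{equation}

Fix $R'>0$. If $|A^jz-w|<R'$ and $|A^{j'}z-w|<R'$ with $j<j'$, then $|A^{j'-j}w-w|<2R'$. By \eqref{eq-move}, the sets $\{z:|A^jz-w|<R'\}$, $j\ge0$, are therefore disjoint when $|w|$ is large. Since $R'$ is arbitrary, Lemma \ref{lem-car}(iii) shows that for fixed scalars $\xi_j$,
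\begin{equation}\label{eq-disj}
\Big\|\sum_{j=0}^{2k}\xi_jW^je_w\Big\|=\Big(\sum_{j=0}^{2k}|\xi_j|^px_j^p\Big)^{1/p}+o(1)\qquad\text{as }w\to\infty.
\end{equation}
We may replace $e_w$ on the left by $\hat e_w$, since $\|P_Ne_w\|\to0$.

Put $c_j=\theta^{|j-k|}$ and
$$
g=\sum_{j=0}^{2k-1}c_jW^j\hat e_w\in X_N,\qquad\Sigma=\Big(\sum_{j=0}^{2k-1}c_j^px_j^p\Big)^{1/p}.
$$
Then $|c_j-c_{j-1}|\le(\theta^{-1}-1)c_j$, and
$$
(I-W)g=\theta^k\hat e_w+\sum_{j=1}^{2k-1}(c_j-c_{j-1})W^j\hat e_w-\theta^{k-1}W^{2k}\hat e_w.
$$
By \eqref{eq-below} and \eqref{eq-disj},
$$
\Sigma\le C_1\theta^{k-1}(1+x_{2k})+\tfrac12\Sigma+o(1).
$$
Since $x_k\le\Sigma$, this proves \eqref{eq-exp}.

\textbf{Step 2. Heavy points propagate.} Let $w$ be heavy, with $|w|\ge R_1$. By Lemma \ref{lem-car}(i), $x_k\ge1$. So \eqref{eq-exp} gives
$$
x_{2k}\ge(\delta^{-1}-1)x_k=(C_0K'+2)x_k.
$$
On the other hand, Lemma \ref{lem-car}(iv) and the choice of $R$ give
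$$
x_{2k}\le\Big(C_0\sup_{|A^kv-w|<R}\mu_k(v)+1\Big)x_k.
$$
Hence there is a heavy point $v$ with $|A^kv-w|<R$. It satisfies $|v|\ge4(|w|-R)\ge R_1$, so the argument can be repeated. We obtain heavy points $w=v_0,v_1,v_2,\dots$ with
$$
|A^kv_{t+1}-v_t|<R,\qquad t\ge0.
$$

\textbf{Step 3. Shadowing.} We have $|A^{(j+1)k}v_{t+j+1}-A^{jk}v_{t+j}|\le4^{-j}R$. So the limits $u_t=\lim_jA^{jk}v_{t+j}$ exist, belong to $E$, and satisfy
$$
|u_t-v_t|\le2R,\qquad A^ku_{t+1}=u_t.
$$
Also $u_0\ne0$, because $R_1>2R$.

Call a point $u\in E\setminus\{0\}$ \emph{persistent} if every $A^{-tk}u$, $t\ge0$, is within distance $2R$ of a heavy point. We have shown that each heavy point $w$ with $|w|\ge R_1$ is within distance $2R$ of a persistent point.

\textbf{Step 4. Counting.} We claim that at most $d$ orbits contain persistent points. Otherwise take persistent points $u^{(0)},\dots,u^{(d)}$ on distinct orbits, and heavy points $w_{i,t}$ with $|w_{i,t}-A^{-tk}u^{(i)}|\le2R$. For $j\ge0$ and $(j,i)\ne(0,i')$, inequality \eqref{eq-sep} gives
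$$
|A^jw_{i,t}-w_{i',t}|\ge|A^{j-tk}u^{(i)}-A^{-tk}u^{(i')}|-4R\ge c\kappa^{-tk}-4R.
$$
Moreover $\log(2+L_t)=O(t)$. So these $d+1$ sequences are independent. Lemma \ref{lem-key} then gives $K'\le K$, which is false.

Let $S\in\calS$ consist of $0$ and the orbits that contain persistent points. By Step 3, no point at distance more than $R_1$ from $S$ is heavy. Thus $\beta_k(S)\le K'$, and Lemma \ref{lem-rad}(ii) gives
$$
r_*\le r(S)\le(2C_0^2K')^{1/k}.
$$
The constant $K'$ does not depend on $k$, and $k$ can be arbitrarily large. Hence $r_*\le1$.
\end{proof}

Outside $\DD_{r_*}$ we shall reduce $W$ to a weighted shift acting on Taylor polynomials along a tail. This requires an interpolation lemma.

\begin{lem}\label{lem-int}
Let $Z$ be a tail of $S\in\calS$, and let $N\ge1$. The operator
$$
Q:\calF^p\to\ell^p(Z;\calP_N),\qquad Qf=(P_NT_{-z}f)_{z\in Z},
$$
is bounded and has a bounded right inverse.
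\end{lem}

\begin{proof}
Cauchy's estimates and \eqref{eq-mean} give $\|P_NT_{-z}f\|\le C\|f\|_{B(z,2)}$. For $g\in\calP_N$ we have $(T_zg)^\sharp(\zeta)\le C\|g\|e^{-|\zeta-z|^2/4}$. Since $Z$ is separated, both $Q$ and the operator $J(g_z)=\sum_zT_zg_z$ are bounded.

The matrix of $QJ-I$ has zero diagonal, and its $(z,z')$ entry has norm at most $Ce^{-|z-z'|^2/8}$. By \eqref{eq-sep} these bounds are summable over all pairs $z\ne z'$. So $QJ-I$ is compact. In particular, the range of $Q$ contains a closed subspace of finite codimension, and is therefore closed.

For $R>0$ consider
$$
h(\zeta)=\prod_{z\in Z,\ |z|>R}\Big(1-\frac{\langle\zeta,z\rangle}{|z|^2}\Big)^N.
$$
Since $\sum_{z\in Z}|z|^{-1}<\infty$, this is an entire function of exponential type. It vanishes to order $N$ at the points of $Z$ with $|z|>R$, and it has no zeros in $|\zeta|\le R$. Multiplying $h$ by suitable polynomials, we see that the range of $Q$ contains all finitely supported families. Hence $Q$ is onto.

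Since $QJ$ is Fredholm, there is $\Pi$ such that $I-QJ\Pi$ has finite rank. As $Q$ is onto, $I-QJ\Pi=QF$ for some bounded finite rank operator $F$. Then $J\Pi+F$ is a right inverse of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ess}]
By Proposition \ref{prop-core}, the closed set $\sigma_e(W)$ contains every $\lambda$ with $0<|\lambda|\le r_*$. Now let $|\lambda|>r_*$.

Take any $S=\{0\}\cup o_1\cup\dots\cup o_q$ in $\calS$ with $r(S)<|\lambda|$, and a tail $Z$ of $S$ with initial points $u_1,\dots,u_q$. Choose $k$ and $\gamma$ with $C_0\beta_k(S)<\gamma<|\lambda|^k$. Let $N$ be any integer large enough for Lemma \ref{lem-rad}(iii), and let $Q$ be as in Lemma \ref{lem-int}.

\textbf{Step 1. The shift model.} Direct calculation gives
$$
T_{-z}WT_{Az}\,g=\psi_z\cdot(g\circ A),\qquad\psi_z(\zeta)=e_{-z}(\zeta)\,\psi(\zeta+z)\,e_{Az}(A\zeta+Az).
$$
Note that $|\psi_z(0)|=m(z)$. Let $D_z$ be the map \eqref{eq-tri} with $\chi=\psi_z$. Then $\|D_z\|\le\|P_N\|\|W\|$, and
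$$
P_NT_{-z}Wf=D_zP_NT_{-Az}f.
$$
Define $D$ on $\ell^p(Z;\calP_N)$ by $(Dg)_{u_i}=0$ and by $(Dg)_z=D_zg_{Az}$ at all other points of $Z$. Then $QW-DQ$ has finite rank.

By Lemma \ref{lem-int} there is a finite rank perturbation $\widetilde W$ of $W$ with $Q\widetilde W=DQ$. So $Y=\ker Q$ is invariant under $\widetilde W$, and the operator induced on $\calF^p/Y$ is similar to $D$.

\textbf{Step 2. The restriction to $Y$.} The subspace
$$
Y'=Y\cap X_N\cap\ker(\widetilde W^k-W^k)
$$
is closed and has finite codimension in $Y$. By the choice of $N$, we have $\|\widetilde W^kf\|\le\gamma\|f\|$ for $f\in Y'$. Thus for $|\xi|\ge|\lambda|$ the operator $\xi^k-\widetilde W^k$, and with it $\xi-\widetilde W$, is bounded below on $Y'$.

It follows that $(\xi-\widetilde W)|_Y$ is semi-Fredholm for all $|\xi|\ge|\lambda|$. It is invertible for large $|\xi|$, so it is Fredholm of index $0$ throughout this region. By the three-space property, $\lambda-W$ is Fredholm if and only if $\lambda-D$ is, and then their indices agree.

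\textbf{Step 3. The operator $D$.} The maps $D_z$ are triangular in one and the same basis. So $D$ is a finite triangular operator matrix. Its diagonal entries are scalar weighted shifts $D_{i,\alpha}$, where $1\le i\le q$ and $|\alpha|<N$, with weights of modulus $|a^\alpha|\,m(A^{-j}u_i)$.

If all the operators $\lambda-D_{i,\alpha}$ are Fredholm, then so is $\lambda-D$, and the indices add. Conversely, suppose that $\lambda-D$ is Fredholm. One of its diagonal entries is an operator induced on a quotient, so its range has finite codimension. This entry is injective by Lemma \ref{lem-shift}, and hence Fredholm. By the three-space property and induction, all diagonal entries are Fredholm.

Lemma \ref{lem-shift} now shows that $\lambda-W$ is Fredholm if and only if $\lambda$ lies in none of the annuli of \eqref{eq-ess} with $o\subset S$ and $|\alpha|<N$. In that case
$$
\ind(\lambda-W)=-\#\big\{(o,\alpha):o\subset S,\ |\alpha|<N,\ |a^\alpha|\rho_-(o)>|\lambda|\big\}.
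$$
We may enlarge $S$ by any finite set of orbits and then take $N$ arbitrarily large. This proves \eqref{eq-ess} and \eqref{eq-ind} away from $\lambda=0$.

\textbf{Step 4. The origin.} If the right side of \eqref{eq-ess} is $\{0\}$, then $0\in\sigma_e(W)$ because $\sigma_e(W)$ is nonempty. Otherwise $r_*>0$, or some orbit has $\rho_+(o)>0$. In the second case $E\ne\{0\}$, so $A$ has a nonzero eigenvalue. In both cases the right side of \eqref{eq-ess} accumulates at $0$, and again $0\in\sigma_e(W)$.
\end{proof}

\begin{rem}
Theorems \ref{thm-spec} and \ref{thm-ess} give $r=\max\{r_*,\sup_o\rho_+(o)\}$. Moreover, for each $\eps>0$ only finitely many of the annuli in \eqref{eq-ess} reach outside $\DD_{r_*+\eps}$. Indeed, $m_k(z)\le\|W^ke_{A^kz}\|$ by \eqref{eq-mean} and \eqref{eq-iter}. Hence \eqref{eq-sep} and Lemma \ref{lem-rad}(i) imply that $\rho_+(o)\le r(S)$ for every orbit $o$ not contained in $S$.
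\end{rem}

\section{Particular cases}

Throughout this section $s=0$ and $\varphi(z)=Az$. We begin with uniform mean ergodicity, which was studied for $n=1$ in \cite{SM}.

\begin{cor}
The means $k^{-1}\sum_{j=1}^kW^j$ converge in operator norm if and only if $r<1$ and $|\psi(0)|\le1$.
\end{cor}

\begin{proof}
Suppose that the means converge. By Dunford's theorem \cite{D}, $\sigma(W)\subset\DD_1$ and $1$ is not an accumulation point of $\sigma(W)$. Theorem \ref{thm-spec} then gives both conditions.

Conversely, assume the conditions. By Theorem \ref{thm-spec}, either the spectral radius of $W$ is less than $1$, or $W$ is the direct sum of an operator with spectral radius less than $1$ and the unimodular scalar $\psi(0)$ acting on a line. In both cases the means converge.
\end{proof}

Suppose next that $\psi$ has no zeros. Since $\psi=W1\in\calF^p$, it is the exponential of a polynomial of degree at most two. Thus
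$$
\log m(z)=\log|\psi(0)|+l(z)-q(z),
$$
where $l$ is a real linear form and $q$ is a real quadratic form. As $m$ is bounded, $q\ge0$, and $l$ vanishes wherever $q$ does. The set
$$
H=\{z\in\CC^n:q(A^jz)=0\text{ for all }j\ge0\}
$$
is a real subspace that is invariant under $A$.

\begin{cor}\label{cor-gauss}
Let $\psi$ be zero-free.
\begin{itemize}
\item[(a)] If $H=\{0\}$, then $\sigma_e(W)=\{0\}$ and $\sigma(W)=\{0\}\cup\{\psi(0)a^\alpha:\alpha\in\NN_0^n\}$.
\item[(b)] If $H\ne\{0\}$, then $A|_H$ is invertible, and
$$
\sigma(W)=\sigma_e(W)=\DD_r,\qquad r=|\psi(0)|\,|\det\nolimits_\RR(A|_H)|^{-1/p}.
$$
\end{itemize}
\end{cor}

\begin{proof}
The forms $\sum_{j<k}q\circ A^j$ increase to a finite limit, and for large $k$ their null space is $H$. The forms $\sum_{j<k}l\circ A^j$ are uniformly bounded and vanish on $H$. Write $z=x+y$, with $x\in H$ and $y$ in the real orthogonal complement of $H$. Then there is $C$ such that, for all large $k$,
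$$
C^{-1}e^{-C|y|^2}\le|\psi(0)|^{-k}m_k(z)\le Ce^{-|y|^2/C}.
$$

If $H=\{0\}$, then $m_k\in L^p(\nu)$ for large $k$. Hence $\mu_k(w)\to0$ as $w\to\infty$, and $r=0$.

Let $H\ne\{0\}$. Since $\mu_k(0)$ is finite, $A$ is injective on $H$. Put $J=|\det_\RR(A|_H)|$. For fixed $y$, the set $\{x\in H:|A^k(x+y)-w|<1\}$ has volume at most $CJ^{-k}$. Its volume is at least $cJ^{-k}$ if $w\in H$ and $|y|\le1/2$. Consequently
$$
\mu_k(w)\le C|\psi(0)|^kJ^{-k/p}\quad(w\in\CC^n),\qquad\mu_k(w)\ge c|\psi(0)|^kJ^{-k/p}\quad(w\in H).
$$
By \eqref{eq-sep}, $H$ contains points arbitrarily far from any $S\in\calS$. Hence $r_*=r=|\psi(0)|J^{-1/p}$. Since $J<1$, all the numbers $\psi(0)a^\alpha$ lie in $\DD_r$.
\end{proof}

Part (b) parallels Metafune's description of the spectra of Ornstein--Uhlenbeck operators on $L^p(\RR^n)$ \cite{Me}. We close with three examples in one variable. In each of them $m$ is bounded and $A\ne0$, so $W$ is bounded on every $\calF^p(\CC)$.

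\begin{exa}
Let $0<a<1$, $\varphi(z)=az$ and $\psi(z)=e^{(1-a^2)z^2/2}$. This is the standard bounded operator that is not compact; see \cite{CG}. Here $H=\RR$, so
$$
\sigma(W)=\sigma_e(W)=\DD_r,\qquad r=a^{-1/p}.
$$
For $p>1$, applying \cite[Corollary 4.2]{TK} to the powers of $W$ gives only $1\le r\le a^{-2/p}$.
\end{exa}

\begin{exa}
Let $\Theta$ be the Weierstrass sigma function of the lattice $\mathbb L=\sqrt\pi(\ZZ+i\ZZ)$. The function $\Theta^\sharp$ is $\mathbb L$-periodic and comparable to $\dist(\cdot,\mathbb L)$; see \cite[Chapter 1]{Z}. Take $\varphi(z)=z/2$ and the entire weight $\psi(z)=\Theta(z)/\Theta(z/2)$. Then $m$ is continuous and periodic, and the products $m_k$ telescope. This gives
$$
\mu_k(w)^p=4^k\int_{B(w,1)}\Big(\frac{\Theta^\sharp(2^k\zeta)}{\Theta^\sharp(\zeta)}\Big)^p\,d\nu(\zeta).
$$
This function of $w$ is $\mathbb L$-periodic, so $\beta_k(S)=\|\mu_k\|_\infty$ for every $S\in\calS$.

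The quotient under the integral is at most $C\min\{2^k,\dist(\zeta,\mathbb L)^{-1}\}$. Hence $\|\mu_k\|_\infty^p\le Ck\max\{4^k,2^{kp}\}$. The quotient is at least $c\,\Theta^\sharp(2^k\zeta)$ everywhere, and at least $c2^k$ for $|\zeta|<2^{-k-1}$. Hence $\mu_k(0)^p\ge c\max\{4^k,2^{kp}\}$. Since $\psi(0)=2$, we conclude that
$$
\sigma(W)=\sigma_e(W)=\DD_r,\qquad r=\max\{4^{1/p},2\}.
$$
The spectrum shrinks as $p$ increases to $2$, and it is constant for $p\ge2$.
\end{exa}

\begin{exa}
Let $\varphi(z)=az$ with $0<|a|<1$, and put $\eta=1-|a|^2$. Take $S=\{0\}\cup o_1\cup\dots\cup o_q$, a tail $Z$ of $S$, a bounded family $(c_z)_{z\in Z}$ and a constant $c_0$. Define
$$
\psi(\zeta)=c_0+\sum_{z\in Z}c_ze^{\eta(\zeta\bar z-|z|^2/2)}.
$$
After multiplication by $e^{-\eta|\zeta|^2/2}$, the term with index $z$ has modulus $|c_z|e^{-\eta|\zeta-z|^2/2}$. By \eqref{eq-sep}, $m$ is bounded, $m(\zeta)\to0$ as $\dist(\zeta,S)\to\infty$, and $m(z)-|c_z|\to0$ as $z\to\infty$ in $Z$. So $r_*=0$, and $\rho_+(o)=0$ for all orbits outside $S$.

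Given $0\le s_i\le t_i$ with $t_i>0$, let $c_z$ take the values $s_i$ and $t_i$ alternately, on longer and longer stretches of $o_i$. Then $\rho_-(o_i)=s_i$ and $\rho_+(o_i)=t_i$. For every $p$,
$$
\sigma_e(W)=\{0\}\cup\bigcup_{i=1}^q\bigcup_{j\ge0}\big\{\lambda:s_i|a|^j\le|\lambda|\le t_i|a|^j\big\}.
$$
Here $r=\max_it_i$, while $\psi(0)$ can be adjusted through $c_0$. So $r>0$ and $\psi(0)$ in Theorem \ref{thm-spec} can be prescribed independently.

For $q=1$ and $s_1=t_1=1$, the essential spectrum consists of $0$ and the circles $|\lambda|=|a|^j$, $j\ge0$, and
$$
\ind(\lambda-W)=-j\qquad\text{for }|a|^j<|\lambda|<|a|^{j-1},\ j\ge1.
$$
A composition operator whose essential resolvent set has infinitely many components was found earlier by Yakes \cite{Y}, on the space $H^\infty$ of a planar domain.
\end{exa}

\end{document}
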